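\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\KMS}{KMS}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\id}{id}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
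\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[KMS states without Markov partitions]{Intrinsic Hutchinson measures and KMS states without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mampusti, Mundey and Seaton constructed an intrinsic Hutchinson measure, and classified the KMS states of the Kajiwara--Watatani algebra, for contractive iterated function systems with a finite Markov partition. We show that their conclusions hold for typical systems with large overlaps in every dimension. Consider injective contractions of $\RR^d$, with Lipschitz constants less than $1/2$, whose coincidence sets have boundaries of box dimension $t<d$. The conclusions hold for every common translate of the maps outside a set of Hausdorff dimension at most $t$, and the intrinsic orbits equidistribute. For arbitrary contraction ratios they hold after an arbitrarily small smooth perturbation. On the line they hold for every exponentially separated piecewise affine system. For every piecewise analytic system on the line we classify the KMS states at all noncritical temperatures, and we bound the number of extreme critical states by the number of branch values. Finally, we construct a piecewise affine system in the plane that has one branch point and no intrinsic Hutchinson measure.
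\end{abstract}

\maketitle

\section{Introduction}

A finite family of contractions determines its attractor without further choices, whereas Hutchinson's measure \cite{Hut81} needs a weight for each map. If two of the maps agree on part of the attractor, then equal weights count some orbits several times. Mampusti, Mundey and Seaton \cite{MMS} asked for a measure that depends only on the set-valued dynamics. They constructed one for systems with a finite Markov partition, and used it to classify the $\KMS$ states of the associated $C^*$-algebra. Such partitions are exceptional. If one moves the break point in the running example of \cite{MMS} to any irrational position, no finite Markov partition exists (Example~\ref{ex:family}). This article is about what happens without them.

There are three main results.
\begin{enumerate}[label=(\arabic*)]
\item In every dimension, a typical system with large overlaps has a unique intrinsic Hutchinson measure, and its $\KMS$ states are classified as in the Markov case (Theorem~\ref{thm:A}).
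\item On the line, every piecewise analytic system has one critical temperature and finitely many extreme $\KMS$ states at each temperature. For piecewise affine systems, exponential separation gives the full classification (Theorem~\ref{thm:B}).
\item Exceptions occur already among piecewise affine systems in the plane (Theorem~\ref{thm:C}).
\end{enumerate}

By an \emph{iterated function system} $(\AA,\Gamma)$ we mean a nonempty compact metric space $\AA$ with injective contractions $\Gamma=\{\gamma_1,\dots,\gamma_N\}$ whose images cover $\AA$. Contractions of a larger complete space are restricted to their attractor. Write $\Gamma y\coloneqq\{\gamma_1(y),\dots,\gamma_N(y)\}$, a set that may have fewer than $N$ elements. Let $\Gamma^{(n)}y$ be the set of \emph{paths} $(x_0,\dots,x_n)$ with $x_n=y$ and $x_{k-1}\in\Gamma x_k$ for $1\le k\le n$. Define operators on bounded Borel functions and on finite Borel measures by
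\[
La(y)\coloneqq\sum_{x\in\Gamma y}a(x)\qquad\text{and}\qquad F\mu(a)\coloneqq\mu(La).
\]
An \emph{intrinsic Hutchinson measure} is a probability measure that is an eigenvector of $F$.

The \emph{branch points} are the discontinuities of the function $b(x,y)\coloneqq|\{i:\gamma_i(y)=x\}|$ on the cograph $\{(x,y):x\in\Gamma y\}$. Their first coordinates form the compact set $V$ of \emph{branch values}. We write $\Oo_\Gamma$ for the Kajiwara--Watatani algebra \cite{KW06}. All $\KMS_\beta$ states are for the gauge action on $\Oo_\Gamma$, and $\beta>0$ throughout.

\begin{dfn}
The system $(\AA,\Gamma)$ is \emph{standard}, with \emph{growth rate} $\rho$, if there are $K\ge1$ and a probability measure $\mu_\infty$ on $\AA$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $K^{-1}\rho^n\le|\Gamma^{(n)}y|\le K\rho^n$ for all $n$ and all $y\in\AA$.
\item\label{S2} For each $a\in C(\AA)$, the average of $a(x_0)$ over $\Gamma^{(n)}y$ converges to $\mu_\infty(a)$, uniformly in $y$.
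\item\label{S3} $F\mu_\infty=\rho\mu_\infty$, and there is no other intrinsic Hutchinson measure.
\item\label{S4} There is no $\KMS_\beta$ state for $\beta<\ln\rho$. For $\beta=\ln\rho$ there is exactly one, and it restricts to $\mu_\infty$. For $\beta>\ln\rho$ the $\KMS_\beta$ states correspond bijectively to the probability measures $\tau$ on $V$, by normalising $\sum_{n\ge0}e^{-\beta n}F^n\tau$.
\end{enumerate}
\end{dfn}

Izumi--Kajiwara--Watatani \cite{IKW07} proved \ref{S4}, with $\rho=N$, when distinct maps agree at finitely many points and an orbit escape condition holds. De Castro \cite{deC23} treated generalised gauge actions under the escape condition. When maps agree on open sets, $\rho$ can be smaller than $N$, and the known result is that of \cite{MMS}: a finite Markov partition gives \ref{S3} and \ref{S4}. The difficulty in general is that $L$ does not preserve continuous functions, so the Ruelle theorem of Fan--Lau \cite{FL99} does not apply.

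For maps of $\RR^d$, let $D$ be the union of the boundaries of the coincidence sets $\{y:\gamma_i(y)=\gamma_j(y)\}$. Composing all the maps with one homeomorphism $h$ gives a system $h\Gamma\coloneqq\{h\circ\gamma_i\}$ with exactly the same coincidence sets. Perturbations of this kind therefore leave the large overlaps in place.

\begin{mainthm}[Typical systems; cf.~Section~\ref{sec:typical}]\label{thm:A}
Let $\Gamma$ be a finite family of injective contractions of $\RR^d$. Suppose that every bounded subset of $D$ has upper box dimension at most $t$, where $0\le t<d$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that the Lipschitz constants are less than $1/2$, or that $d=1$ and the maps are increasing. Then $\{\gamma_1+s,\dots,\gamma_N+s\}$ is standard for all $s\in\RR^d$ outside a set of Hausdorff dimension at most $t$.
\item For arbitrary Lipschitz constants less than $1$, and for all $q\ge1$ and $\varepsilon>0$, there is a smooth diffeomorphism $h$ with $\|h-\id\|_{C^q}<\varepsilon$ such that $h\Gamma$ is standard.
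\end{enumerate}
\end{mainthm}

The maps need not be differentiable, and their images may overlap in any way. For piecewise affine or semialgebraic maps one can take $t=d-1$. On the line the exceptional set then has dimension zero.

Our second theorem concerns individual systems. Call a finite family of injective contractions of a compact interval \emph{tame} if its attractor is not a point and each coincidence set has finitely many components. The second condition holds for piecewise analytic maps, meaning maps that are analytic on each of finitely many closed subintervals.

\begin{mainthm}[Systems on the line; cf.~Propositions~\ref{prop:separation}, \ref{prop:one_rate} and~\ref{prop:finite}]\label{thm:B}
Let $\Gamma$ be tame.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If the maps are piecewise affine and their affine pieces are exponentially separated, then the system is standard. This applies whenever the pieces have algebraic coefficients and no exact overlaps.
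\item In general, $|\Gamma^{(n)}y|^{1/n}$ converges uniformly on $\AA$ to a constant $\rho>1$, and the assertions of \ref{S4} hold for every $\beta\ne\ln\rho$.
\item For $\beta=\ln\rho$, the number of extreme $\KMS_\beta$ states is at least $1$ and at most $\max\{1,|V|\}$.
\end{enumerate}
\end{mainthm}

We do not know whether the number in (3) is always $1$. In the plane, exceptional systems do exist.

\begin{mainthm}[An exceptional system; cf.~Subsection~\ref{subsec:plane}]\label{thm:C}
There are eleven piecewise affine homeomorphisms of $\RR^2$, with Lipschitz constants less than $1/2$, whose system has one branch point and no intrinsic Hutchinson measure. It has a $\KMS_\beta$ state exactly when $\beta\ge\ln8$, although $\max_y|\Gamma^{(n)}y|\ge10^n$ for all $n$.
\end{mainthm}

We deduce standardness from a criterion, Theorem~\ref{thm:criterion}, which also covers every system with a finite Markov partition. Its hypothesis and its first counting step are adapted from Climenhaga--Thompson \cite{CT13}, who treat equilibrium states of continuous potentials. It is also analogous to the small boundary pressure condition of Buzzi--Sarig \cite{BS03}. The obstacle to verifying it is that the weights and the growth rate both depend discontinuously on the system.

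Random translations and the constant $1/2$ come from the dimension theory of Falconer \cite{Fal88} and Solomyak \cite{Sol98}. Cowieson \cite{Cow02} proved a genericity theorem in a similar spirit for piecewise expanding maps. Exponential separation is Hochman's condition \cite{Hoc14}, and Prokaj--Raith--Simon \cite{PRS} imposed it on the pieces of a piecewise affine system in order to compute the dimension of the attractor. The mechanism in Theorem~\ref{thm:C} is transience near a fixed point, as in Hofbauer's examples \cite{Hof77}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up notation and recalls how $\KMS$ states are described by measures. Section~\ref{sec:criterion} proves the criterion. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:typical} and~\ref{sec:line}, which are independent of each other. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:C}.

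\section{Iterated function systems and KMS states}\label{sec:prelim}

\subsection{Words and weights}
Fix a common Lipschitz constant $c\in(0,1)$. A \emph{word} is a finite string in $\{1,\dots,N\}$, possibly empty. For $w=w_1\cdots w_n$ put $\gamma_w\coloneqq\gamma_{w_1}\circ\dots\circ\gamma_{w_n}$. If $w=uv$, then $v$ is a \emph{suffix} of $w$. Let $\sigma$ be the shift on $\Sigma\coloneqq\{1,\dots,N\}^\NN$, write $\omega|n\coloneqq\omega_1\cdots\omega_n$, and let $\pi(\omega)$ be the point of $\bigcap_n\gamma_{\omega|n}(\AA)$. Every nonempty open subset of $\AA$ contains some $\gamma_w(\AA)$. In particular, if $\AA$ is not a point, then it has no isolated points.

Define the \emph{weights}
\[
g_i(y)\coloneqq\frac1{|\{j:\gamma_j(y)=\gamma_i(y)\}|}\qquad\text{and}\qquad
g_w(y)\coloneqq\prod_{k=1}^ng_{w_k}(\gamma_{w_{k+1}\cdots w_n}(y)).
\]
These make sense wherever the maps are defined. Each $g_w$ is lower semicontinuous and takes finitely many values in $[N^{-|w|},1]$, and $g_{uv}(y)=g_u(\gamma_v(y))g_v(y)$. The words that trace a given path from $y$ have total weight $1$. Hence
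\[
L^na(y)=\sum_{|w|=n}g_w(y)\,a(\gamma_w(y))=\sum_{(x_0,\dots,x_n)\in\Gamma^{(n)}y}a(x_0).
\]
The sequence $\min_\AA L^n1$ is supermultiplicative, so
\begin{equation}\label{eq:rho_minus}
\rho_-\coloneqq\lim_{n\to\infty}\big(\min_\AA L^n1\big)^{1/n}=\sup_{n\ge1}\big(\min_\AA L^n1\big)^{1/n}.
\end{equation}
If $\AA$ is not a point, then two words of the same length have disjoint images, so $\rho_->1$.

For $a\in C(\AA)$ we write $\var_a(r)$ for the modulus of continuity. For a real function $f$ we write $\osc(f,S)\coloneqq\sup_Sf-\inf_Sf$.

\subsection{KMS measures}
Put $F_\beta\coloneqq e^{-\beta}F$. We use $\Oo_\Gamma$ only through the following theorem and general properties of $\KMS$ states.

\begin{thm}[{\cite[Theorems~2.1 and~2.5]{LN04}, \cite{IKW07}; see \cite[\S3]{MMS}}]\label{thm:LN}
Restriction to $C(\AA)$ is an affine bijection from the $\KMS_\beta$ states of $\Oo_\Gamma$ onto the probability measures $\mu$ for which $\mu-F_\beta\mu$ is a positive measure supported on $V$.
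\end{thm}

We call these \emph{$\KMS_\beta$ measures}. If $\mu$ is positive and $\tau\coloneqq\mu-F_\beta\mu\ge0$, then $F_\beta^n\mu$ decreases, and
\begin{equation}\label{eq:Wold}
\mu=\sum_{n\ge0}F_\beta^n\tau+\lim_{n\to\infty}F_\beta^n\mu
\end{equation}
in norm. The second term is fixed by $F_\beta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ is a nonzero positive measure with $F\mu\le\lambda\mu$, then $\lambda\ge\rho_-$. Moreover, there are $\alpha,A>0$ with $\mu(B(x,r))\ge\alpha r^A$ for all $x\in\AA$ and $0<r\le1$.
\item If $\sum_ne^{-\beta n}\max_\AA L^n1<\infty$, then normalising $\sum_nF_\beta^n\tau$ is a bijection from the probability measures on $V$ onto the $\KMS_\beta$ measures.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The inequality $\mu(L^n1)\le\lambda^n\|\mu\|$ gives $\lambda\ge\rho_-$. From each point there is a path of length $|w|$ ending in $\gamma_w(\AA)$, so $\mu(\gamma_w(\AA))\ge\lambda^{-|w|}\|\mu\|$. The ball $B(x,r)$ contains such a set with $|w|=n$ once $c^n\diam\AA<r$.

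(ii) The series $\sum_nF_\beta^n$ converges in norm to a positive inverse of $1-F_\beta$.
\end{proof}

\section{A criterion for standardness}\label{sec:criterion}

We formulate the criterion for majorants of the weights. In Section~\ref{sec:typical} this will let one majorant serve for all nearby systems.

\begin{dfn}
An \emph{envelope} for $(\AA,\Gamma)$ consists of numbers $G_w\in(0,1]$, indexed by words, and a set $\Cc$ of \emph{cut words}, such that
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $g_w\le G_w$ on $\AA$, and $G_{uv}\le G_uG_v$; and
\item\label{E2} if $v\notin\Cc$, then each $g_i$ has a constant value $g_i[v]$ on $\gamma_v(\AA)$, and $G_{iv}\le g_i[v]\,G_v$.
\end{enumerate}
We put $Z_n\coloneqq\sum_{|w|=n}G_w$ and $\rho_G\coloneqq\lim_nZ_n^{1/n}=\inf_nZ_n^{1/n}$.
\end{dfn}

Suppose that the maps send a set $X\supseteq\AA$ into itself. Take $G_w=\max_Xg_w$, and let $v$ be cut if some $g_i$ is nonconstant on $\gamma_v(X)$. This is an envelope, which we call the \emph{envelope over $X$}.

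\begin{thm}\label{thm:criterion}
If some envelope satisfies $\sum_{v\in\Cc}\rho_G^{-|v|}G_v<\infty$, then $(\AA,\Gamma)$ is standard with growth rate $\rho_G$.
\end{thm}

We prove the theorem after two lemmas. Fix such an envelope, write $\rho=\rho_G$, and put
\[
\underline g_w\coloneqq\min_\AA g_w,\qquad
\zeta_n\coloneqq\rho^{-n}Z_n,\qquad
\underline\zeta_n\coloneqq\rho^{-n}\sum_{|w|=n}\underline g_w,\qquad
\varepsilon_M\coloneqq\sum_{v\in\Cc,\,|v|\ge M}\rho^{-|v|}G_v .
\]
For $M\ge1$, call a word \emph{$M$-good} if it has no cut suffix of length at least $M$. By \ref{E1},
\begin{equation}\label{eq:bad}
\rho^{-n}\sum_{|w|=n,\ w\text{ not $M$-good}}G_w\le\varepsilon_M\max_{j<n}\zeta_j .
\end{equation}

\begin{lem}\label{lem:count}
There are $\delta,K>0$ with $\delta\le\underline\zeta_n\le\zeta_n\le K$ for all $n$.
\end{lem}
\begin{proof}
We have $\zeta_n\ge1$ and $\zeta_n=e^{o(n)}$. Since $(\underline\zeta_n)^k\le\underline\zeta_{nk}\le\zeta_{nk}$ for every $k$, we also have $\underline\zeta_n\le1$.

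If $w=uv$ is $M$-good and $|v|=M$, then repeated use of \ref{E2} gives $G_w\le g_u(\gamma_v(y))\le N^Mg_w(y)$ for all $y\in\AA$. The bound $G_w\le N^M\underline g_w$ is trivial for shorter words. So \eqref{eq:bad} gives
\[
\zeta_n\le N^M\underline\zeta_n+\varepsilon_M\max_{j<n}\zeta_j .
\]
Choose $M$ with $\varepsilon_M\le1/2$. Induction from $\zeta_0=1$ gives $\zeta_n\le K\coloneqq2N^M$. Now choose $M'$ with $K\varepsilon_{M'}\le1/2$. The same inequality gives $\underline\zeta_n\ge\delta\coloneqq N^{-M'}/2$.
\end{proof}

\begin{lem}\label{lem:converge}
For each real $a\in C(\AA)$, the functions $f_n\coloneqq L^na/L^n1$ converge uniformly to a constant.
\end{lem}
\begin{proof}
Put $a_n\coloneqq\rho^{-n}L^na$ and $H_n\coloneqq\rho^{-n}L^n1$, so that $\delta\le H_n\le K$. Fix $\ell\ge1$, and let $|u|=n$ and $|v|=\ell$. On $\gamma_v(\AA)$ we have $\underline g_v\,g_u\le G_{uv}$. If $uv$ is $\ell$-good, then $g_u$ is constant there. Treating good words and other words separately, and using \eqref{eq:bad}, we obtain
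\[
\rho^{-\ell}\sum_{|v|=\ell}\underline g_v\osc(a_n,\gamma_v(\AA))\le K\var_a(c^\ell\diam\AA)+2K\|a\|\varepsilon_\ell .
\]
This applies to $a=1$ as well, and $\delta\osc(f_n,S)\le\osc(a_n,S)+\|a\|\osc(H_n,S)$ for every $S\subseteq\AA$. Put $p_v\coloneqq(\delta/K)\rho^{-\ell}\underline g_v$. It follows that
\[
\sum_{|v|=\ell}p_v\osc(f_n,\gamma_v(\AA))\le\eta_\ell,
\]
where $\eta_\ell$ is independent of $n$ and tends to $0$. Next,
\[
f_{n+\ell}(y)=\sum_{|v|=\ell}q_v(y)f_n(\gamma_v(y)),\qquad
q_v(y)\coloneqq\frac{\rho^{-\ell}g_v(y)H_n(\gamma_v(y))}{H_{n+\ell}(y)} .
\]
Here $\sum_vq_v(y)=1$, $q_v(y)\ge p_v$ and $\sum_vp_v\ge\delta^2/K$. In particular, $\sup f_n$ decreases and $\inf f_n$ increases. Writing $q_v=p_v+(q_v-p_v)$ gives
\[
\osc(f_{n+\ell},\AA)\le\eta_\ell+(1-\delta^2/K)\osc(f_n,\AA).
\]
Letting $n\to\infty$ and then $\ell\to\infty$ shows that $\osc(f_n,\AA)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
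Lemma~\ref{lem:count} gives \ref{S1}. The limit in Lemma~\ref{lem:converge} defines a probability measure $\mu_\infty$ satisfying \ref{S2}.

Fix $y\in\AA$. The probability measures $F^n\delta_y/L^n1(y)$ converge weakly to $\mu_\infty$. For continuous $a\ge0$ the function $La$ is lower semicontinuous, so
\[
\mu_\infty(La)\le\liminf_n\frac{L^{n+1}a(y)}{L^n1(y)}
=\mu_\infty(a)\liminf_n\frac{L^{n+1}1(y)}{L^n1(y)}\le\rho\,\mu_\infty(a).
\]
Thus $F\mu_\infty\le\rho\mu_\infty$.

Let $\mu$ be any probability measure with $\tau\coloneqq\mu-\rho^{-1}F\mu\ge0$. Telescoping gives $\sum_n\tau(H_n)\le1$. As $H_n\ge\delta$, this forces $\tau=0$. Hence $\mu(H_n)=1$ and $\mu(a)=\mu(f_nH_n)\to\mu_\infty(a)$, so $\mu=\mu_\infty$. By \ref{S1}, a probability eigenmeasure can only have eigenvalue $\rho$. This proves \ref{S3} and the critical case of \ref{S4}. Lemma~\ref{lem:basic} gives the other two cases.
\end{proof}

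\begin{rmk}
The criterion holds for every system with a finite Markov partition. By \cite[\S4]{MMS}, the minimal partition has a set with nonempty interior, this set belongs to the unique recurrent component $R$, and $\max_\AA L^n1$ is the largest column sum of the $n$th power of the adjacency matrix of $R$. Choose a nonempty word $u$ that maps $\AA$ into that set. The Perron--Frobenius theorem then gives \ref{S1}.

Take the envelope over $\AA$. Each $g_w$ is constant on the sets of the partition, so $G_w\le\sum_jg_w(y_j)$ for representatives $y_j$, and $\rho_G=\rho$. A cut word cannot contain $u$. Hence each word has at most $|u|$ factorisations $w'uv$ with $v\in\Cc$, and
\[
|u|K\rho^n\ge\sum_{v\in\Cc,\,|uv|\le n}N^{-|u|}g_v(y_j)\,K^{-1}\rho^{n-|uv|}.
\]
Dividing by $\rho^n$ and letting $n\to\infty$ gives the required summability.
\end{rmk}

\section{Typical systems}\label{sec:typical}

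In this section $\Gamma$ is a finite family of injective contractions of $\RR^d$. The set $D$ is closed and nowhere dense, and each $g_i$ is constant on each component of $\RR^d\setminus D$. Passing from $\Gamma$ to $h\Gamma$ changes neither $D$ nor the one-letter weights $g_i$.

\subsection{Transversal families}
Let $\Omega\subseteq\RR^k$ be bounded and open, and let $X\subseteq\RR^d$ be a closed ball. Let $(h_s)_{s\in\Omega}$ be homeomorphisms of $\RR^d$ such that $(s,x)\mapsto h_s(x)$ is continuous. Assume that the maps $\gamma_i^s\coloneqq h_s\circ\gamma_i$ send $X$ into $X$ and have a common Lipschitz constant $c<1$. We write $g^s_w$ and $\pi^s$ for the weights and the address map of $h_s\Gamma$.

\begin{prop}\label{prop:transversal}
Suppose that there are $C$ and $e$ such that, for all $\omega\in\Sigma$ and all sufficiently small $r$ independent of $\omega$, the set
\[
\{s\in\Omega:\dist(\pi^s(\omega),D\cap X)\le r\}
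\]
can be covered by $Cr^{-e}$ balls of radius $r$. Then $h_s\Gamma$ is standard for all $s$ outside a set of Hausdorff dimension at most $e$.
\end{prop}
\begin{proof}
For nonempty open $O\subseteq\Omega$, let $G_w(O)$ be the maximum of $g^s_w(y)$ over $s\in O$ and $y\in X$. These numbers are submultiplicative. Put
\[
Z_n(O)\coloneqq\sum_{|w|=n}G_w(O)\qquad\text{and}\qquad\rho(O)\coloneqq\lim_nZ_n(O)^{1/n}=\inf_nZ_n(O)^{1/n}.
\]
For $s\in\Omega$ put
\[
G_w(s)\coloneqq\min_{O\ni s}G_w(O)\qquad\text{and}\qquad\Cc(s)\coloneqq\{v:\gamma_v^s(X)\cap D\ne\varnothing\}.
\]
The minimum is attained by all sufficiently small $O$, since the weights take finitely many values. If $v\notin\Cc(s)$, then the compact connected sets $\gamma_v^{s'}(X)$, for $s'$ near $s$, all lie in one component of $\RR^d\setminus D$. Hence $(G(s),\Cc(s))$ is an envelope for $h_s\Gamma$. Exchanging two infima gives
\begin{equation}\label{eq:inf}
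\rho_{G(s)}=\inf_{O\ni s}\rho(O).
\end{equation}

Fix $O$ and $\varepsilon>0$. Divide $\RR^k$ into cubes of side $r_n\coloneqq c^n\diam X$. Say that a word $v$ of length $n$ \emph{marks} a cube if $v\in\Cc(s)$ for some $s\in\Omega$ in that cube. If $v\in\Cc(s)$, then $\dist(\pi^s(v111\cdots),D\cap X)\le r_n$. So for large $n$ each word marks at most $C'r_n^{-e}$ cubes.

Call a cube \emph{heavy} if the sum of $G_v(O)$ over the words marking it exceeds $c^{\varepsilon n}Z_n(O)$. There are at most $C'r_n^{-e}c^{-\varepsilon n}$ heavy cubes. Thus the set $E(O)$ of points lying in heavy cubes for infinitely many $n$ has Hausdorff dimension at most $e+\varepsilon$. The same is true of the union $E$ of the sets $E(O)$ over a countable base of $\Omega$.

Let $s\in\Omega\setminus E$. By \eqref{eq:inf} there is a basic set $O\ni s$ with $c^\varepsilon\rho(O)<\rho_{G(s)}$. For all large $n$ the cube containing $s$ is not heavy, so
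\[
\sum_{v\in\Cc(s),\,|v|=n}G_v(s)\le c^{\varepsilon n}Z_n(O).
\]
Theorem~\ref{thm:criterion} shows that $h_s\Gamma$ is standard. Since $\varepsilon$ was arbitrary, the result follows.
\end{proof}

\subsection{Translations and smooth perturbations}
Assume the hypothesis of Theorem~\ref{thm:A}, and fix $t'\in(t,d)$. For each ball $X$, the $r$-neighbourhood of $D\cap X$ can be covered by $O(r^{-t'})$ balls of radius $r$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $h_s(x)=x+s$, let $\Omega$ be any ball, and take $X$ sufficiently large. We have
\[
\pi^s(\omega)=s+\gamma_{\omega_1}(\pi^s(\sigma\omega)).
\]
Taking suprema over $\omega$ gives $|\pi^s(\omega)-\pi^{s'}(\omega)|\le|s-s'|/(1-c)$. Substituting this back gives
\begin{equation}\label{eq:colip}
|\pi^s(\omega)-\pi^{s'}(\omega)|\ge\frac{1-2c}{1-c}\,|s-s'|.
\end{equation}
The constant is positive if $c<1/2$. If instead $d=1$ and the maps are increasing, then $\pi^s(\sigma\omega)$ increases with $s$, so \eqref{eq:colip} holds with constant $1$. In both cases Proposition~\ref{prop:transversal} applies with $e=t'$. Let $t'\downarrow t$ and exhaust $\RR^d$ by balls.
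\end{proof}

For weaker contractions, the effect of a perturbation at the last step of a path could be cancelled by its effects at earlier steps. We prevent this by perturbing only near $D$, after removing short cycles from $D$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Fix $c<1$ strictly larger than all the Lipschitz constants, and choose $n_0$ with $\sum_{n>n_0}c^n\le1/2$. We make finitely many perturbations, each of which can be taken as $C^q$-small as we wish.

First we arrange that $D$ contains no fixed point of $\gamma_u$ with $1\le|u|\le n_0$. Suppose that $u$ is a shortest such word whose fixed point $p$ lies in $D$. Then $\gamma_v(p)\ne p$ for every nonempty proper suffix $v$ of $u$. Take a smooth bump function $\chi$ that is $1$ near $p$ and $0$ near these points $\gamma_v(p)$. For $p'\notin D$ close to $p$, put $h\coloneqq\id+(p'-\gamma_u(p'))\chi$. In $h\Gamma$ the word $u$ has fixed point $p'$. If $p'$ is close enough to $p$, then the words of length at most $n_0$ whose fixed points were outside $D$ keep this property. Finitely many such steps suffice, and we rename the resulting family $\Gamma$.

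Choose a closed ball $X$ that all the maps send into its interior. If $D\cap X=\varnothing$, then the envelope over $X$ has no cut words and we are done. Otherwise, by compactness, there is $\eta>0$ such that
\begin{equation}\label{eq:no_return}
|\gamma_u(y)-y|>5\eta\qquad\text{if }\dist(y,D\cap X)\le3\eta\text{ and }1\le|u|\le n_0 .
\end{equation}
Cover $D\cap X$ by balls $B(p_j,\eta/2)$, $1\le j\le J$, centred in $D\cap X$. Take smooth functions $0\le\chi_j\le1$ that equal $1$ on $B(p_j,\eta)$ and vanish outside $B(p_j,2\eta)$. For $s=(s_1,\dots,s_J)\in(\RR^d)^J$ put $h_s\coloneqq\id+\sum_js_j\chi_j$. Let $\Omega$ be an open cube about $0$, so small that for $s\in\Omega$:
\begin{itemize}
\item $h_s$ is a diffeomorphism that moves points by less than $\eta/4$;
\item the maps $\gamma_i^s$ are $c$-Lipschitz and send $X$ into $X$; and
\item \eqref{eq:no_return} holds for $\gamma_u^s$ with $4\eta$ in place of $5\eta$.
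\end{itemize}
As in part (1), the maps $s\mapsto\pi^s(\omega)$ have a common Lipschitz constant.

Fix $\omega$. Suppose that $\pi^s(\omega)\in B(p_j,3\eta/4)$, and that $s'\in\Omega$ differs from $s$ only in the $j$th block. Put $x_n\coloneqq\pi^s(\sigma^n\omega)$, $x_n'\coloneqq\pi^{s'}(\sigma^n\omega)$ and $y_n\coloneqq\gamma_{\omega_{n+1}}(x_{n+1})$, so that $x_n=h_s(y_n)$. Then $\chi_j(y_0)=1$. Also $\chi_j(y_n)=0$ for $1\le n\le n_0$. Otherwise $x_n$ would be within $3\eta$ of both $p_j$ and $x_0=\gamma^s_{\omega|n}(x_n)$, contrary to \eqref{eq:no_return}. For every $n$,
\[
|x_n'-x_n-\chi_j(y_n)(s_j'-s_j)|\le c\,|x_{n+1}'-x_{n+1}|.
\]
Iterating gives $|x_0'-x_0-(s_j'-s_j)|\le\sum_{n>n_0}c^n|s_j'-s_j|$, and so
\begin{equation}\label{eq:block}
|\pi^{s'}(\omega)-\pi^s(\omega)|\ge\tfrac12|s_j'-s_j|.
\end{equation}

Let $r<\eta/4$. Sort the parameters $s$ with $\dist(\pi^s(\omega),D\cap X)\le r$ according to three choices: an index $j$ with $\pi^s(\omega)\in B(p_j,3\eta/4)$; one of $O(r^{-t'})$ balls of radius $r$ containing $\pi^s(\omega)$; and one of $O(r^{-d(J-1)})$ cubes of side $r$ containing $(s_i)_{i\ne j}$. Given $s$ and $s''$ in one class, let $s'$ have the $j$th block of $s''$ and the other blocks of $s$. Then $|s'-s''|=O(r)$, so $|\pi^{s'}(\omega)-\pi^s(\omega)|=O(r)$. By \eqref{eq:block}, the class has diameter $O(r)$.

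Proposition~\ref{prop:transversal} therefore applies with $e=d(J-1)+t'<dJ$. So $h_s\Gamma$ is standard for Lebesgue almost every $s\in\Omega$, and in particular for arbitrarily small $s$.
\end{proof}

\section{Systems on the line}\label{sec:line}

Throughout this section $\Gamma$ is a tame family on a compact interval $X$ of length $|X|$. Each $\gamma_i$ is strictly monotone. The set $D$ of boundary points of the coincidence sets is finite, and each $g_i$ is constant on each component of $X\setminus D$. The set $V\subseteq\bigcup_i\gamma_i(D)$ is finite too.

\subsection{Exponential separation}
In this subsection we use the envelope over $X$, for which $\rho_G\ge\rho_->1$. Put
\[
\kappa_n\coloneqq\max_{x\in X}\sum_{|w|=n,\ x\in\gamma_w(X)}G_w .
\]

\begin{lem}\label{lem:kappa}
If $\kappa_n<\rho_G^n$ for some $n$, then the system is standard.
\end{lem}
\begin{proof}
If $x\in\gamma_{uv}(X)$, then $x\in\gamma_u(X)$ and $\gamma_u^{-1}(x)\in\gamma_v(X)$. So $\kappa_n$ is submultiplicative, and $\sum_n\rho_G^{-n}\kappa_n<\infty$. If $v$ is cut, then $\gamma_v(X)$ meets $D$. Hence the sum of $G_v$ over the cut words of length $n$ is at most $|D|\kappa_n$, and Theorem~\ref{thm:criterion} applies.
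\end{proof}

Suppose now that the maps are piecewise affine. Their \emph{pieces} are the distinct affine maps $\phi_1,\dots,\phi_P$ that agree with some $\gamma_i$ on an interval. For $0<\theta<1$, let $M_n(\theta)$ be the largest size of a set of words $\alpha\in\{1,\dots,P\}^n$ for which the compositions $\phi_\alpha$ have a common slope and the points $\phi_\alpha(0)$ lie in an interval of length $\theta^n$.

The pieces are \emph{exponentially separated} if, for some $\theta$, we have $M_n(\theta)=1$ for infinitely many $n$. An \emph{exact overlap} is an identity $\phi_\alpha=\phi_{\alpha'}$ with $\alpha\ne\alpha'$. If the coefficients are algebraic, then for some $\theta$ every difference $|\phi_\alpha(0)-\phi_{\alpha'}(0)|$ between words of length $n$ is either zero or greater than $\theta^n$ \cite[proof of Theorem~1.5]{Hoc14}. So the next result contains Theorem~\ref{thm:B}(1). It also permits exact overlaps whose multiplicities grow at a smaller exponential rate than the paths.

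\begin{prop}\label{prop:separation}
If $\liminf_nM_n(\theta)^{1/n}<\rho_-$ for some $\theta$, then the system is standard.
\end{prop}
\begin{proof}
Let $D'$ be the finite set consisting of the endpoints of $X$, the break points of the maps, and the points where two distinct pieces agree. We claim that for every $x$, and every nondegenerate interval $J\subseteq X$ with $4|J|\le\theta^n$,
\begin{equation}\label{eq:sep}
\sum_{|u|=n,\ x\in\gamma_u(J)}\max_Jg_u\le(n+1)^P\,(n|D'|+1)\,M_n(\theta).
\end{equation}

For each $u$ in the sum, the maximum is attained on a relatively open subset of $J$. So it is attained at a point $y_u$ whose path along $u$ avoids $D'$. Let $\alpha(u)$ be the word of pieces used along this path. Fix $y_0\in J$. Then $|\phi_{\alpha(u)}(y_0)-x|\le2|J|$. Compositions of $n$ pieces have at most $(n+1)^P$ slopes, so at most $(n+1)^PM_n(\theta)$ words occur as $\alpha(u)$.

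Fix one such word $\alpha$. The points $y$ with $\phi_{\alpha'}(y)\in D'$ for some proper, possibly empty, suffix $\alpha'$ of $\alpha$ divide $\RR$ into at most $n|D'|+1$ open intervals. Let $I$ be one of them and fix $y\in I$. All words $u$ with $\alpha(u)=\alpha$ and $y_u\in I$ satisfy $g_u(y_u)=g_u(y)$, and they all trace the same path from $y$. Their total contribution to the sum is therefore at most $1$. This proves \eqref{eq:sep}.

Choose an integer $A$ with $4c^{An}|X|\le\theta^n$ for all $n\ge1$. Apply \eqref{eq:sep} to $J=\gamma_v(X)$ with $|v|=An$, and use $G_{uv}\le G_v\max_Jg_u$. This gives
\[
\kappa_{n+An}\le(n+1)^P(n|D'|+1)\,M_n(\theta)\,Z_{An}=e^{o(n)}M_n(\theta)\,\rho_G^{An}.
\]
For a suitable large $n$ the right-hand side is less than $\rho_G^{n+An}$. Now apply Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{The critical inverse temperature}
We return to arbitrary tame families. Together with Lemma~\ref{lem:basic}, the next result proves Theorem~\ref{thm:B}(2), with $\rho=\rho_-$.

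\begin{prop}\label{prop:one_rate}
The envelope over $\AA$ satisfies $\rho_G=\rho_-$. Hence $|\Gamma^{(n)}y|^{1/n}\to\rho_-$ uniformly on $\AA$.
\end{prop}
\begin{proof}
Since $L^n1\le Z_n$, it suffices to show that $\rho_G\le\rho_-$. The functions $\omega\mapsto\ln G_{\omega|n}$ are continuous and subadditive. By the subadditive variational principle \cite{CFH08} and ergodic decomposition, $\ln\rho_G$ is the supremum, over ergodic measures $\nu$ on $\Sigma$, of
\[
P_\nu\coloneqq h_\nu(\sigma)+\lim_{n\to\infty}\frac1n\int\ln G_{\omega|n}\,d\nu(\omega).
\]
Fix such a $\nu$. The Shannon--McMillan--Breiman theorem and Kingman's theorem show that, for almost every $\omega$, the cylinders satisfy
\begin{equation}\label{eq:SMB}
\nu[\omega|n]=e^{-nP_\nu+o(n)}\,G_{\omega|n}.
\end{equation}

Put $x_k\coloneqq\pi(\sigma^k\omega)$. The $k$th factor of $g_{\omega|n}(y)$ is $g_{\omega_k}(y_k)$, where $y_k\coloneqq\gamma_{\omega_{k+1}\cdots\omega_n}(y)$ is within $c^{n-k}|X|$ of $x_k$. The $k$th factors for $y$ and $y'$ can differ only if the closed interval between $y_k$ and $y_k'$ contains a point $z\in D$. In that case $|x_k-z|\le c^{n-k}|X|$. If $y$ and $y'$ lie strictly on the same side of $x_n$, then also $x_k\ne z$, by monotonicity.

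Suppose first that $\pi_*\nu(D)=0$. By Birkhoff's theorem, the frequency of visits of $(x_k)$ to the $r$-neighbourhood of $D$ tends to $0$ with $r$. Hence $G_{\omega|n}\le e^{o(n)}\min_\AA g_{\omega|n}$ almost surely.

Suppose instead that some $z_*\in D$ has positive mass. Let $T^+$ and $T^-$ be the parts of $\AA$ strictly to the right and to the left of $z_*$, omitting one if it is empty. The punctured neighbourhoods $\bigcup_{z\in D}\{x:0<|x-z|<r\}$ have measure tending to $0$ with $r$. Since $\AA$ has no isolated points, $g_{\omega|n}$ attains its maximum on $T^+\cup T^-$. So almost surely $G_{\omega|n}\le e^{o(n)}\max_\pm\min_{T^\pm}g_{\omega|n}$ along the times $n$ with $x_n=z_*$. The event $x_n=z_*$ has a positive probability that is independent of $n$.

In either case, \eqref{eq:SMB} provides $p>0$ and a collection of at most two nonempty open sets $T\subseteq\AA$ such that, for every $\varepsilon>0$ and all large $n$,
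\[
p\le e^{-n(P_\nu-\varepsilon)}\sum_T\sum_{|w|=n}\min_Tg_w .
\]
Choose $u$ with $\gamma_u(\AA)\subseteq T$. By \eqref{eq:rho_minus},
\[
\sum_{|w|=n}\min_Tg_w\le\min_TL^n1\le\min_\AA L^{n+|u|}1\le\rho_-^{n+|u|}.
\]
Therefore $P_\nu\le\ln\rho_-$.
\end{proof}

\subsection{Finiteness of the extreme states}
If $V=\varnothing$, then the $g_i$ are locally constant on $\AA$. The envelope over $\AA$ then has finitely many cut words, and the system is standard. So assume that $V\ne\varnothing$. By Theorem~\ref{thm:B}(2) there are $\KMS_\beta$ states for all $\beta>\ln\rho$. A weak-$*$ limit point as $\beta\downarrow\ln\rho$ is a $\KMS_{\ln\rho}$ state \cite[\S5.3]{BR97}. The following result therefore completes the proof of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:finite}
If $V\ne\varnothing$, then for every $\beta$ there are at most $|V|$ extreme $\KMS_\beta$ states.
\end{prop}

The idea is to split each path at its last visit to a small neighbourhood of $V$. After that visit its weight suffers no distortion. So a $\KMS_\beta$ measure is determined, up to bounded factors, by the masses of $|V|$ small balls.

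Fix $\beta$. Balls are taken in $\AA$. Put
\[
U_r\coloneqq\bigcup_{z\in V}B(z,r),\qquad Q_r\mu\coloneqq(F_\beta\mu)|_{\AA\setminus U_r},\qquad R_r\coloneqq\sum_{n\ge0}Q_r^n .
\]
Let $\Ww_r(y)$ be the set of words $w$ such that $\gamma_v(y)\notin U_r$ for every nonempty suffix $v$ of $w$. Then
\[
R_r\delta_y=\sum_{w\in\Ww_r(y)}e^{-\beta|w|}g_w(y)\,\delta_{\gamma_w(y)} .
\]

\begin{lem}\label{lem:shadow}
There is $r_0>0$ with the following property. If $y,y'\in\AA$, $|y-y'|\le\theta\le r_0$ and $c\theta<r$, then every $w\in\Ww_r(y)$ belongs to $\Ww_{r-c\theta}(y')$ and satisfies $g_w(y)=g_w(y')$.
\end{lem}
\begin{proof}
Choose $r_0$ so that $g_i$ is constant on $\AA\cap[z-r_0,z+r_0]$ whenever $z\in D$ is not a discontinuity point of $g_i|_\AA$. Suppose that $x,x'\in\AA$ satisfy $|x-x'|\le r_0$ and $g_i(x)\ne g_i(x')$. The closed interval between them contains some $z\in D$, which must be a discontinuity point of $g_i|_\AA$. Then $\gamma_i(z)\in V$, and this point lies between $\gamma_i(x)$ and $\gamma_i(x')$.

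Now let $iv$ be a suffix of $w\in\Ww_r(y)$. We have
\[
|\gamma_{iv}(y)-\gamma_{iv}(y')|\le c\theta<r\le\dist(\gamma_{iv}(y),V).
\]
Hence $\gamma_{iv}(y')\notin U_{r-c\theta}$, and the first paragraph gives $g_i(\gamma_v(y))=g_i(\gamma_v(y'))$.
\end{proof}

\begin{lem}\label{lem:last_visit}
If $\mu$ is a $\KMS_\beta$ measure and $0<r\le r_0$, then $\mu=R_r(\mu|_{U_r})$.
\end{lem}
\begin{proof}
Theorem~\ref{thm:LN} gives $\mu=\mu|_{U_r}+Q_r\mu$. Iterating, we see that $R_r(\mu|_{U_r})\le\mu$, with equality if $\|Q_r^n\mu\|\to0$.

Put $\mu'\coloneqq R_{r/2}(\mu|_{U_{r/2}})\le\mu$. This measure is nonzero, since $\mu$ has full support, and $\|Q_{r/2}^n\mu'\|\to0$. Moreover,
\[
F_\beta\mu'=Q_{r/2}\mu'+(F_\beta\mu')|_{U_{r/2}}\le Q_{r/2}\mu'+\mu|_{U_{r/2}}=\mu' .
\]
By Lemma~\ref{lem:basic}(i), $\mu'(B(y,r/2))$ is bounded below uniformly in $y$. Lemma~\ref{lem:shadow} gives
\[
\|Q_r^n\delta_y\|\,\mu'(B(y,r/2))\le\|Q_{r/2}^n\mu'\|.
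\]
So $\|Q_r^n\delta_y\|\to0$ uniformly in $y$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $V_f$ be the set of $z\in V$ for which $\sum_nF_\beta^n\delta_z$ is a finite measure. By \eqref{eq:Wold}, an extreme $\KMS_\beta$ measure is either a multiple of one of these $|V_f|$ measures or is fixed by $F_\beta$. Suppose, for a contradiction, that $\mu_1,\dots,\mu_m$ are distinct extreme $\KMS_\beta$ measures fixed by $F_\beta$, where $m=|V\setminus V_f|+1$.

For $r\le r_0$ write $r'\coloneqq(1-c)r$ and $r''\coloneqq(1-c)^2r$. If $z\in V$, $y\in B(z,r)$ and $y'\in B(z,r'')$, then Lemma~\ref{lem:shadow} gives $\Ww_r(y)\subseteq\Ww_{r'}(z)\subseteq\Ww_{r''}(y')$, and both inclusions preserve weights. Apply Lemma~\ref{lem:last_visit} at the radii $r$ and $r''$. For continuous $a\ge0$ we obtain
\begin{equation}\label{eq:sandwich}
\begin{gathered}
\mu_i(a)\le\sum_{z\in V}\mu_i(B(z,r))\,(R_{r'}\delta_z)(a+\var_a(r)),\\
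\mu_i(B(z,r''))\,(R_{r'}\delta_z)(a)\le\mu_i(a)+\var_a(r).
\end{gathered}
\end{equation}
In particular, $\mu_i(B(z,r''))\|R_{r'}\delta_z\|\le1$, and $R_{r'}\delta_z$ is finite.

By Lemma~\ref{lem:basic}(i), the product $\Pi(r)\coloneqq\prod_{i,z}\mu_i(B(z,r))$ is at least $\alpha r^A$ for some $\alpha,A>0$. Put $C\coloneqq(1-c)^{-2(A+1)}$. The inequality $\Pi(r)>C\,\Pi(r'')$ cannot hold for all small $r$, since iterating it would contradict this lower bound. So there is a sequence $r\to0$ along which
\[
\mu_i(B(z,r))\le C\mu_i(B(z,r''))\qquad\text{for all $i$ and $z$.}
\]
Pass to a subsequence along which $R_{r'}\delta_z/\|R_{r'}\delta_z\|$ converges weakly to some $\nu_z$, and $\mu_i(B(z,r''))\|R_{r'}\delta_z\|$ converges to some $t_{i,z}$. Then \eqref{eq:sandwich} gives
\begin{equation}\label{eq:dominate}
t_{i,z}\nu_z\le\mu_i\le C\sum_{z'\in V}t_{i,z'}\nu_{z'}\qquad\text{for all $i$ and $z$.}
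\end{equation}

Let $S_i\coloneqq\{z\in V\setminus V_f:t_{i,z}>0\}$. Since $m>|V\setminus V_f|$, some $S_j$ is contained in the union of the others. By \eqref{eq:dominate} there is $C'$ with
\[
\mu_j\le C'\sum_{i\ne j}\mu_i+C\sum_{z\in V_f}\nu_z .
\]
For $z\in V_f$ we have $\nu_z\le\sum_nF_\beta^n\delta_z$, because $\|R_{r'}\delta_z\|\ge1$. Hence $\|F_\beta^n\nu_z\|\to0$. Applying $F_\beta^n$ and letting $n\to\infty$ gives $\mu_j\le C'\sum_{i\ne j}\mu_i$. The difference of the two sides is fixed by $F_\beta$, so by Theorem~\ref{thm:LN} the same inequality holds between the corresponding states. This is impossible, because distinct extreme $\KMS_\beta$ states are disjoint \cite[Theorem~5.3.30]{BR97}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Standard systems without finite Markov partitions}

\begin{rmk}\label{rmk:rare}
Suppose that $\Gamma$ is tame, that $\AA$ is an interval, and that $z\in D$ lies in its interior. If there is a finite Markov partition, then the minimal one is obtained from the coincidence sets by finitely many preimages and Boolean operations \cite[\S4]{MMS}. So its boundary points, together with the endpoints of $\AA$, form a finite set $E$ containing $z$. Each $\gamma_i$ maps a neighbourhood of any $y\in\AA\setminus E$ onto an open interval inside one set of the partition. Thus $\gamma_i(y)\in E$ implies $y\in E$. It follows that $z$ has an eventually periodic address in any subfamily whose images cover $\AA$.

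Under the hypotheses of Theorem~\ref{thm:A}(1), each equation $\pi^s(\omega)=z$ has at most one solution $s$. So among the translates that have the form just described, only countably many have a finite Markov partition.
\end{rmk}

\begin{example}\label{ex:family}
For $0<p<1$ consider the maps
\[
\gamma_1(x)=\frac x2,\qquad\gamma_2(x)=1-\frac x2,\qquad\gamma_3(x)=\max\Big\{\frac x2,\frac{x+p}4\Big\}
\]
of $\AA=[0,1]$. The case $p=1/2$ is the running example of \cite{MMS}. By Remark~\ref{rmk:rare}, applied to the subfamily $\{\gamma_1,\gamma_2\}$, a finite Markov partition can exist only if $p$ is rational.

The system is nevertheless standard for every $p$. Each $x\ne1/2$ lies in at most two of the sets $\gamma_i(\AA)$. The point $1/2$ lies in exactly three of the sets $\gamma_w(\AA)$ of each positive length. So $\kappa_n\le3\cdot2^{n-1}$. On the other hand, the maps preserve $(0,1)$, where every point has at least two images, and points of $(0,p)$ have three. If $2^{-k}\le p$, then $\gamma_1^k$ maps $(0,1)$ into $(0,p)$, so $L^{k+1}1\ge2^{k+1}+1$ on $(0,1)$. Hence $\rho_G>2$, and Lemma~\ref{lem:kappa} applies. Since $V=\{p/2,1/2\}$, there are two extreme $\KMS_\beta$ states for each $\beta>\ln\rho$, and one $\KMS_{\ln\rho}$ state.
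\end{example}

\subsection{A system with no intrinsic Hutchinson measure}\label{subsec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The rays through $(1,2)$, $(2,5)$, $(-2,5)$ and $(-1,2)$ bound three adjacent cones. For $0<t<1$, let $k_t$ be the homeomorphism of $\RR^2$ that is the identity outside these cones, is linear on each of them, and is multiplication by $t$ on the middle one. Choose distinct $t_1,\dots,t_8$ so close to $1$ that each $k_{t_j}$ is $2$-Lipschitz. Put
\[
f_0(x,y)=\tfrac1{20}(x,y)+(1,1),\qquad f_+(x,y)=\tfrac1{20}(x,4y),\qquad f_-(x,y)=\tfrac1{20}(4x,y).
\]
Let $\Gamma$ consist of $f_0$, the two maps $f_+\circ k_{t_j}$ with $j\le2$, and the eight maps $f_-\circ k_{t_j}$. All of them are $(2/5)$-Lipschitz.

The map $f_0$ sends $[0,2]^2$ into $[1,11/10]^2$. The other ten maps send it into $[0,2/5]^2$ and fix the origin. Every nonzero point of $\AA$ is obtained from $S\coloneqq f_0(\AA)$ by finitely many of these ten maps. For $\ell\in\ZZ$ let $\AA_\ell$ be the set of $(x,y)\in\AA$ with $x>0$ and $4^{-\ell}y/x\in[10/11,11/10]$. On $\AA_\ell$, the map $k_t$ is the identity if $\ell\le0$ and is multiplication by $t$ if $\ell\ge1$. It follows that the sets $\AA_\ell$ are nonempty, are open in $\AA$, and partition $\AA\setminus\{0\}$. The images of a point are as follows.
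\begin{itemize}
\item A point of $\AA_\ell$ with $\ell\ge1$ has two images in $\AA_{\ell+1}$, eight in $\AA_{\ell-1}$, and one more in $S\subseteq\AA_0$.
\item A point of $\AA_\ell$ with $\ell\le0$ has one image in $\AA_{\ell+1}$, one in $\AA_{\ell-1}$, and one more in $S$.
\item The images of the origin are the origin and one point of $S$.
\end{itemize}
So the only branch point is the loop at the origin, and $V=\{0\}$. Also $|\Gamma^{(n)}y|\ge10^n$ for $y\in\AA_n$.

We first show that $F\mu\le\lambda\mu$, for a probability measure $\mu$, forces $\lambda\ge8$. The numbers $p_\ell\coloneqq2^\ell\mu(\AA_\ell)$ are positive by Lemma~\ref{lem:basic}(i). Evaluating on $\AA_\ell$ gives
\[
4p_{\ell-1}+4p_{\ell+1}\le\lambda p_\ell\qquad\text{for }\ell\ge2 .
\]
If $\lambda<8$, then $(p_\ell)_{\ell\ge1}$ is positive and concave, and hence nondecreasing. Its second differences are then at most $-(2-\lambda/4)p_1<0$, which is impossible for a positive sequence.

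Next, let $H$ equal $2^{\ell+1}-1$ on $\AA_\ell$ for $\ell\ge0$, and $1$ elsewhere. On $\AA_\ell$ with $\ell\ge1$,
\[
LH=2(2^{\ell+2}-1)+8(2^\ell-1)+1=8H-1 .
\]
Elsewhere $LH\le5$. So $1\le8H-LH$ everywhere, and telescoping gives
\begin{equation}\label{eq:green}
\sum_{n\ge0}8^{-n}L^n1\le8H .
\end{equation}
In particular, $\sum_nF_\beta^n\delta_0$ is finite for $\beta\ge\ln8$. So $\KMS_\beta$ states exist exactly for $\beta\ge\ln8$.

Finally, suppose that $F\mu=\lambda\mu$ for a probability measure $\mu$. Then $\lambda\ge8$. The origin is its own only preimage, so $\mu(\{0\})=0$. Put $Q\nu\coloneqq\lambda^{-1}(F\nu)|_{\AA\setminus S}$. Then
\[
\mu=\sum_{n<k}Q^n(\mu|_S)+Q^k\mu .
\]
The last term is dominated by $\mu$ and is supported within $(2/5)^k\diam\AA$ of the origin, so its mass tends to $0$. Hence $\mu\le\sum_{n\ge0}\lambda^{-n}F^n(\mu|_S)$. This series converges in norm by \eqref{eq:green}, because $H=1$ on $S$. Applying $\lambda^{-k}F^k$ gives
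\[
\mu\le\sum_{n\ge k}\lambda^{-n}F^n(\mu|_S)\longrightarrow0\qquad\text{as }k\to\infty,
\]
a contradiction.
\end{proof}

By \eqref{eq:Wold}, this system has exactly one $\KMS_\beta$ state for each $\beta\ge\ln8$. Its measure is purely atomic, even at the critical inverse temperature.

\begin{thebibliography}{99}

\bibitem{BR97} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, 1997.

\bibitem{BS03} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1383--1400.

\bibitem{CFH08} Y.-L. Cao, D.-J. Feng and W. Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 639--657.

\bibitem{deC23} G. G. de Castro, \emph{KMS states for generalized gauge actions on $C^*$-algebras associated with self-similar sets}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2109.03050.

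\bibitem{CT13} V. Climenhaga and D. J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. \textbf{87} (2013), 401--427.

\bibitem{Cow02} W. J. Cowieson, \emph{Absolutely continuous invariant measures for most piecewise smooth expanding maps}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1061--1078.

\bibitem{Fal88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{FL99} A. H. Fan and K.-S. Lau, \emph{Iterated function system and Ruelle operator}, J. Math. Anal. Appl. \textbf{231} (1999), 319--344.

\bibitem{Hoc14} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{Hof77} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

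\bibitem{Hut81} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{IKW07} M. Izumi, T. Kajiwara and Y. Watatani, \emph{KMS states and branched points}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1887--1918.

\bibitem{KW06} T. Kajiwara and Y. Watatani, \emph{$C^*$-algebras associated with self-similar sets}, J. Operator Theory \textbf{56} (2006), 225--247.

\bibitem{LN04} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{MMS} M. Mampusti, A. Mundey and N. Seaton, \emph{Intrinsic Hutchinson measures and KMS states for iterated function systems with large overlaps}, arXiv:2610.09741 (2026).

\bibitem{PRS} R. D. Prokaj, P. Raith and K. Simon, \emph{Fractal dimensions of continuous piecewise linear iterated function systems}, arXiv:2302.04333 (2023).

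\bibitem{Sol98} B. Solomyak, \emph{Measure and dimension for some fractal families}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 531--546.

\end{thebibliography}

\end{document}
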